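# The Hermite–Krichever Ansatz for Heun's equation from two period integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takemura proved that Heun's equation with integer coupling constants has solutions of Hermite–Krichever form whose parameters are rational functions on the spectral curve. We give a short, self-contained proof. The parameters are read off from two contour integrals, which show directly that the relevant functions of the energy are meromorphic on the Riemann sphere. No Bethe Ansatz, addition theorem, symmetric functions or algebraic geometry is needed. The same calculation gives the hyperelliptic reduction formulae, the degree of the covering map, and a closed formula for the exponent $\kappa$.

## 1. The theorem

Let $\wp,\zeta,\sigma$ be the Weierstrass functions of the lattice $L=2\omega_1\mathbb Z+2\omega_3\mathbb Z$, where $\operatorname{Im}(\omega_3/\omega_1)>0$. Put $\omega_0=0$ and $\omega_2=-\omega_1-\omega_3$. For $k=1,2,3$ put $e_k=\wp(\omega_k)$ and $\eta_k=\zeta(\omega_k)$. Fix integers $l_0,\dots,l_3\ge 0$, not all zero, and set

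$$u(x)=\sum_{i=0}^3 l_i(l_i+1)\wp(x+\omega_i),\qquad l=\sum_{i=0}^3 l_i,\qquad N=\frac12\sum_{i=0}^3 l_i(l_i+1).$$

Heun's equation in elliptic form is

$$y''=(u-E)y. \tag{1}$$

A product $h$ of two solutions of (1) satisfies

$$h'''-4(u-E)h'-2u'h=0. \tag{2}$$

Let $V$ be the space of even elliptic functions that have a pole of order at most $2l_i$ at each $\omega_i$ and no other poles modulo $L$. It is spanned by $1$ and the functions $\wp(x+\omega_i)^j$ with $1\le j\le l_i$.

**Multipliers.** By Legendre's relation $\eta_1\omega_3-\eta_3\omega_1=\pi\mathrm i/2$, every pair $(p_1,p_3)\in\mathbb C^2$ can be written uniquely as

$$p_k=2\omega_k\lambda-2\eta_k\alpha\qquad(k=1,3). \tag{3}$$

We call $(\alpha,\lambda)$ the *coordinates* of the pair. For integers $m,n$, the pair $(-n\pi\mathrm i,\,m\pi\mathrm i)$ has coordinates

$$(\omega,\eta)=(m\omega_1+n\omega_3,\ m\eta_1+n\eta_3). \tag{4}$$

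A *Bloch function* is a nonzero meromorphic function $f$ on $\mathbb C$ with $f(x+2\omega_k)=e^{p_k}f(x)$ for $k=1,3$. It determines $(\alpha,\lambda)$ up to adding a pair $(2\omega,2\eta)$. Since $\zeta(x+2\omega)=\zeta(x)+2\eta$, it determines $\alpha$ modulo $L$ and, if $\alpha\notin L$, the number

$$\kappa=\lambda-\zeta(\alpha).$$

Finally, put

$$\Phi_i(x,\alpha)=\frac{\sigma(x+\omega_i-\alpha)}{\sigma(x+\omega_i)}\,e^{\zeta(\alpha)x}.$$

The following is the main theorem of [T4] (Theorem 2.3 there), together with the preliminary results on which its statement depends.

**Theorem 1.**

**(a)** *There is a unique polynomial $\Xi(x,E)$ in $E$, with coefficients in $V$ and leading coefficient $1$, that solves (2) and does not vanish identically in $x$ for any $E$. Let $g$ be its degree. Then*

$$Q(E)=(E-u)\Xi^2+\tfrac12\Xi\,\Xi''-\tfrac14\Xi'^2$$

*is independent of $x$ and is monic of degree $2g+1$. For every $(E,\nu)\in\mathbb C^2$ with $\nu^2=-Q(E)$, the function*

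$$\Lambda=\sqrt{\Xi}\,\exp\int\frac{\nu\,dx}{\Xi}$$

*is a Bloch solution of (1).*

**(b)** *Let $\alpha,\kappa$ be the parameters of $\Lambda$. Modulo $L$, the number $\alpha$ is the sum of the zeros of $\Lambda$ minus the sum of its poles. If $Q(E)\neq0$, then $\Lambda$ has $l$ zeros $-t_1,\dots,-t_l$ modulo $L$, and $\alpha\equiv-\sum_j t_j+\sum_k l_k\omega_k$.*

*If $\alpha\notin L$, then for suitable constants $b^{(i)}_j$,*

$$\Lambda=e^{\kappa x}\sum_{i=0}^3\sum_{j=0}^{l_i-1}b^{(i)}_j\,\partial_x^j\Phi_i(x,\alpha). \tag{5}$$

*If $\alpha\in L$, then for suitable constants $\bar\kappa,\bar c,\bar b^{(i)}_j,\bar c_k$,*

$$\Lambda=e^{\bar\kappa x}\Big(\bar c+\sum_{i=0}^3\sum_{j=0}^{l_i-2}\bar b^{(i)}_j\,\partial_x^j\wp(x+\omega_i)+\sum_{k=1}^3\bar c_k\frac{\wp'(x)}{\wp(x)-e_k}\Big). \tag{6}$$

**(c)** *The case $\alpha\in L$ occurs for only finitely many $E$. There are rational functions $\xi,Y,K\in\mathbb C(E)$ such that, whenever $\alpha\notin L$,*

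$$\wp(\alpha)=\xi(E),\qquad \wp'(\alpha)=\nu\,Y(E),\qquad \kappa=\nu\,K(E). \tag{7}$$

The lattice is arbitrary, $Q$ may have multiple roots, and the points with $\nu=0$ are included.

## 2. Earlier proofs and what is new

The Ansatz goes back to Hermite and Halphen for the Lamé equation and was revived by Krichever [K]. Treibich and Verdier developed it into the algebro-geometric theory of tangential covers [TV, Tr]. Maier [M] gave formulae for $\xi$ and $K$ in the Lamé case.

The substantial part of Theorem 1 is (c). The elementary proofs known to me follow the zeros of $\Lambda$ as $E$ varies.

- **Takemura [T4]** quotes part (a), and the distinctness of the points $\pm t_j$, from [T1]. He fixes the signs of the $t_j$ and writes $\Lambda$ as a product of sigma functions (the Bethe Ansatz). He then expands $\wp(\alpha)$, $\wp'(\alpha)$ and $\kappa$ by $l$-fold addition formulae, eliminates the $\wp'(t_j)$, and applies the theorem on symmetric functions. The behaviour at $E=\infty$ needs a separate zero count and a monodromy formula from [T3].
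- **Takemura's later paper [TF]** obtains (5) and (6) for fixed $E$ directly from the multipliers. It returns to the Bethe Ansatz to study the dependence on $E$.
- **Chen, Kuo and Lin [CKL1, CKL2]** embed the spectral curve in $\operatorname{Sym}^l(\mathbb C/L)$ by means of the zeros and compose with the addition map. The recent generalizations [CWW, KL] also work with the zero divisor.

**What is new** is the proof of (c) in §3.3. It integrates along two fixed paths that avoid the zeros, so the zeros never have to be found, separated or eliminated. One local formula, (12), treats ordinary points, branch points, singular points and the point at infinity together. Sections 3.1 and 3.2 make the proof self-contained. They are the classical arguments of Picard and Hermite, arranged much as in [TF].

The integrals themselves are the standard expressions for Floquet exponents in finite-gap theory [DMN], and they appear for fixed $E$ in [TF]. The cancellation at infinity used below is the analytic counterpart of the Treibich–Verdier tangency condition.

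Section 4 draws further consequences of (12). These are the reduction and factorization formulae of [T4], and the fact that the covering has degree $N$. The degree formula is the main theorem of [CKL1], where it is proved by degenerating an auxiliary equation with two extra singularities. Here it follows from the identity $K=\dot D/(aD)$ of Theorem 2, which I have not seen in the literature.

We use only the Frobenius method, basic complex analysis, and textbook properties of elliptic functions [WW, Ch. XX]. In particular, a nonzero elliptic function has equally many zeros and poles modulo $L$, and their sums are congruent modulo $L$.

## 3. Proof of Theorem 1

### 3.1. Part (a)

Let $p\in\omega_i+L$ and $z=x-p$. Near $p$, the potential $u$ is $l_i(l_i+1)z^{-2}$ plus an even holomorphic function of $z$. The Frobenius recursion therefore proceeds in steps of two. The exponents $-l_i$ and $l_i+1$ differ by an odd number, so there is no resonance. We obtain Laurent series solutions

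$$z^{-l_i}\big(1+O(z^2)\big),\qquad z^{l_i+1}\big(1+O(z^2)\big). \tag{8}$$

Hence all solutions of (1) are meromorphic on $\mathbb C$, with poles of order at most $l_i$ on $\omega_i+L$ and no other poles.

The translations by $2\omega_1$ and $2\omega_3$ commute on the solution space, so they have a common eigenvector $y$. Then $y(x)y(-x)$ is a nonzero solution of (2) in $V$.

In a basis of $V$, equation (2) is a finite homogeneous linear system with coefficients polynomial in $E$. It has a nonzero solution for every $E$, so all its minors of size $\dim V$ vanish identically. It therefore has a nonzero solution over $\mathbb C(E)$. Clearing denominators gives a solution polynomial in $E$.

If $h_nE^n+\dots+h_0$ is any polynomial solution, the coefficient of $E^{n+1}$ in (2) gives $h_n'=0$. So leading coefficients are constant. Let $\Xi$ be a nonzero polynomial solution of least degree $g$, scaled to have leading coefficient $1$.

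By minimality, $\Xi$ has no factor $E-E_0$. Subtracting leading terms shows that every polynomial solution lies in $\mathbb C[E]\,\Xi$. This proves existence and uniqueness. The coefficient of $E^g$ in (2) now shows that $g\ge1$ and

$$\Xi=E^g+\big(\tfrac12u+C\big)E^{g-1}+\cdots \tag{9}$$

for some constant $C$.

The $x$-derivative of $Q$ is $\Xi/2$ times the left side of (2) with $h=\Xi$, so it vanishes. The leading term of $Q$ is $E^{2g+1}$. Put

$$w=\frac{\Xi'}{2\Xi}+\frac{\nu}{\Xi}.$$

Since $\nu^2=-Q$,

$$w'+w^2=\frac{\frac12\Xi\Xi''-\frac14\Xi'^2+\nu^2}{\Xi^2}=u-E. \tag{10}$$

Thus $\Lambda=\exp\int w\,dx$ solves (1), and so is meromorphic. Its logarithmic derivative $w$ is elliptic, so $\Lambda$ is a Bloch function. ∎

### 3.2. Part (b)

Let $f$ be any Bloch function with parameters $(\alpha,\lambda)$. Then $f(x)e^{-\lambda x}\sigma(x)/\sigma(x-\alpha)$ is elliptic. Hence $f$ has equally many zeros and poles modulo $L$, and the sum of its zeros minus the sum of its poles is congruent to $\alpha$. In particular, *an entire Bloch function has $\alpha\in L$.*

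Suppose $\nu\ne0$. The solution $\Lambda(2\omega_i-x)$ has logarithmic derivative $w-2\nu/\Xi$, so it is not proportional to $\Lambda(x)$. Both solutions have the same order at $\omega_i$, and by (8) that order must be $-l_i$. So $\Lambda$ has $l$ zeros modulo $L$. Since $-\omega_k\equiv\omega_k$, the formula for $\alpha$ follows.

Suppose $\alpha\notin L$. The function $e^{\kappa x}\partial_x^j\Phi_i$ has the same multipliers as $\Lambda$. Its only pole modulo $L$ is at $\omega_i$ and has order exactly $j+1$. Subtract multiples of these functions, with $j<l_i$, from $\Lambda$ until no pole remains. The remainder is entire and has the same multipliers, so it is zero. This proves (5).

Suppose $\alpha\in L$. We may then take $(\alpha,\lambda)=(0,\bar\kappa)$, so that $e^{-\bar\kappa x}\Lambda$ is elliptic. Remove its polar terms of order at least two using the functions $\partial_x^j\wp(x+\omega_i)$ with $j\le l_i-2$. Then remove the simple poles at $\omega_1,\omega_2,\omega_3$ using $\wp'/(\wp-e_k)$, whose only poles are simple ones at $\omega_k$ and $0$. The remainder has at most one simple pole modulo $L$, so it is constant. This proves (6). ∎

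### 3.3. Part (c)

Fix $E_0\in\mathbb C\cup\{\infty\}$. For $k=1,3$ choose a path $\gamma_k$ from a point $x_0$ to $x_0+2\omega_k$. Let these paths avoid $\frac12L$ and, if $E_0$ is finite, the zeros of $\Xi(\cdot,E_0)$. Then $\Xi$ has no zero on the paths for $E$ in a small disc $U$ about $E_0$. When $E_0=\infty$, this holds because $E^{-g}\Xi\to1$ uniformly on the paths.

The multipliers of $\Lambda$ are $e^{p_k}$, where

$$p_k=\int_{\gamma_k}w\,dx=\frac12\int_{\gamma_k}\frac{\Xi'}{\Xi}\,dx+\nu\int_{\gamma_k}\frac{dx}{\Xi}. \tag{11}$$

The first term on the right lies in $\pi\mathrm i\mathbb Z$, because $\Xi$ is periodic. It is continuous in $E$, hence constant on $U$, and it is zero if $E_0=\infty$. Let $(A(E),B(E))$ be the coordinates (3) of the pair of integrals $\int_{\gamma_k}dx/\Xi$. They are holomorphic on $U$. Taking coordinates in (11) gives, for either sign of $\nu$,

$$\boxed{\ \alpha=\omega+\nu A(E),\qquad \lambda=\eta+\nu B(E).\ } \tag{12}$$

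Here $(\omega,\eta)$ is a constant pair of the form (4), equal to $(0,0)$ if $E_0=\infty$.

The function $s(E)=(\nu A)^2=-QA^2$ is holomorphic on $U$. This needs checking only at $E_0=\infty$. There (9) gives

$$\frac1\Xi=E^{-g}-\big(\tfrac12u+C\big)E^{-g-1}+O(E^{-g-2}).$$

We have $\int_{\gamma_k}dx=2\omega_k$ and $\int_{\gamma_k}\frac12u\,dx=-2N\eta_k$. So the terms independent of $x$ contribute only to $B$, and

$$A=-NE^{-g-1}+O(E^{-g-2}),\qquad B=E^{-g}+O(E^{-g-1}),\qquad s=-\frac{N^2}{E}+O(E^{-2}). \tag{13}$$

Since $2\omega\in L$, the function $\wp(\omega+t)$ is even in $t$, while $\wp'(\omega+t)$ and $\zeta(\omega+t)-\eta$ are odd. Write these three functions as $F_1(t^2)$, $tF_2(t^2)$ and $tF_3(t^2)$, with each $F_j$ meromorphic on $\mathbb C$. By (12),

$$\wp(\alpha)=F_1(s),\qquad \wp'(\alpha)=\nu\,AF_2(s),\qquad \kappa=\nu\,\big(B-AF_3(s)\big). \tag{14}$$

The values $F_j(s)$ are finite whenever $\alpha\notin L$.

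As $E_0$ was arbitrary, the first formula shows that $\xi=\wp(\alpha)$ depends only on $E$ and is a holomorphic map of the Riemann sphere to itself. It is nonconstant by (13). So $\xi$ is rational, and $\alpha\in L$ only at its finitely many poles.

It follows that $AF_2(s)$ and $B-AF_3(s)$ are meromorphic on each disc $U$. Off a finite set they equal $\wp'(\alpha)/\nu$ and $\kappa/\nu$, so they agree on overlaps of discs. They thus define meromorphic functions $Y$ and $K$ on the sphere, and such functions are rational. This completes the proof of Theorem 1. ∎

At $E_0=\infty$ we have $\omega=0$, so $F_1(s)$ and $F_3(s)$ are both $1/s+O(s)$. Hence (13) also gives the asymptotics of [T4, Proposition 3.2]:

$$\xi=-\frac{E}{N^2}+O(1),\qquad K=\Big(1-\frac1N\Big)E^{-g}+O(E^{-g-1}). \tag{15}$$

**Remark (comparison with the notation of [T4]).** For $Q(E)\ne0$, Takemura states the theorem for a constant multiple of

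$$\tilde\Lambda=\exp\Big(x\sum_{k=1}^3l_k\eta_k-x\sum_{j=1}^l\zeta(t_j)\Big)\frac{\prod_j\sigma(x+t_j)}{\prod_i\sigma(x+\omega_i)^{l_i}}.$$

We did not need this product, but it is easily recovered. The elliptic functions $w$ and $\tilde\Lambda'/\tilde\Lambda$ have the same principal parts, so they differ by a constant. At $x=0$ the constant term of $\tilde\Lambda'/\tilde\Lambda$ is zero, and that of $w$ is the value of its even part $\nu/\Xi$. Therefore

$$\Lambda=\text{const}\cdot e^{\nu x/\Xi(0,E)}\,\tilde\Lambda .$$

If $l_0\ge1$, the odd part $\Xi'/(2\Xi)$ of $w$ has residue $-l_0$ at $0$. Then $\Xi$ has a pole there and the exponential factor is $1$. If $l_0=0$, the factor changes $\kappa$ by $\nu$ times a rational function of $E$. So (5)–(7) hold for $\tilde\Lambda$ as well.

## 4. Reduction formulae and the covering map

A dot denotes differentiation with respect to $E$. Functions in $V$ have no residues, so the equations

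$$\int_{\gamma_k}\Xi\,dx=2\omega_k\,c(E)-2\eta_k\,a(E)\qquad(k=1,3)$$

define polynomials $a,c$ independently of the paths. They are the polynomials $a,c$ of [T4, §3]. By (9), $a=NE^{g-1}+\cdots$. Let $D$ be the monic denominator of $\xi$ in lowest terms.

**Theorem 2.**

**(a)** *With the square root below taken to be $\wp'(\alpha)$, we have the reduction formulae*

$$\frac{d\xi}{\sqrt{4\xi^3-g_2\xi-g_3}}=-\frac{a\,dE}{2\nu},\qquad \frac{\xi\,d\xi}{\sqrt{4\xi^3-g_2\xi-g_3}}=d\kappa+\frac{c\,dE}{2\nu}.$$

**(b)** *The polynomial $D$ has degree $N-1$, and the covering $(E,\nu)\mapsto\alpha\in\mathbb C/L$ has degree $N$. Moreover,*

$$K=\frac{\dot D}{aD},\qquad \xi=\frac{2Q\dot K+\dot QK-c}{a},\qquad Y=-\frac{2\dot\xi}{a}. \tag{16}$$

**(c)** *For $i=0,\dots,3$ let*

$$D_i=\prod_{E_0}(E-E_0)^{\,2+2\operatorname{ord}_{E_0}a-\operatorname{ord}_{E_0}Q},$$

*where the product runs over the $E_0\in\mathbb C$ at which $\alpha\equiv\omega_i$. Then $D_0=D$, and $\xi-e_k=-D_k/(N^2D_0)$ for $k=1,2,3$.*

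**Proof.** (a) Work locally where $\nu\neq0$. Differentiating (10) in $E$ gives $\dot w'+2w\dot w=-1$. Multiply by $\Xi$ and use $2w\Xi=\Xi'+2\nu$:

$$(\Xi\dot w)'+2\nu\dot w=-\Xi .$$

Since $\Xi\dot w$ is elliptic in $x$, integration over $\gamma_k$ gives $2\nu\dot p_k=-\int_{\gamma_k}\Xi\,dx$. In coordinates, this reads

$$d\alpha=-\frac{a\,dE}{2\nu},\qquad d\lambda=-\frac{c\,dE}{2\nu}. \tag{17}$$

Now substitute $d\xi=\wp'(\alpha)\,d\alpha$ and $d\lambda=d\kappa-\xi\,d\alpha$.

(b) The last two formulae in (16) follow from (a) on putting $\wp'(\alpha)=\nu Y$, $\kappa=\nu K$ and $\nu^2=-Q$.

For the first, consider the rational function $R=aK-\dot D/D$. By (17), $aK\,dE=-2\kappa\,d\alpha=2\zeta(\alpha)\,d\alpha-2\lambda\,d\alpha$. Hence

$$R\,dE=d\log\frac{\sigma(\alpha)^2}{D(E)}-2\lambda\,d\alpha. \tag{18}$$

Fix $E_0\in\mathbb C$ and put $E=E_0+z^2$. We can choose $\nu$ holomorphic in $z$ near $0$, and then $\alpha$ and $\lambda$ are holomorphic in $z$ by (12). Both $\sigma(\alpha)^2$ and $D(E)$ vanish at $z=0$ to the order of the pole of $\wp(\alpha)=\xi(E)$, this order being zero if there is no pole. So the right side of (18) is holomorphic at $z=0$. The left side is $2zR(E_0+z^2)\,dz$, so $R$ has no pole at $E_0$.

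Thus $R$ is a polynomial. By (15),

$$R=\frac{N-1-\deg D}{E}+O(E^{-2})\qquad(E\to\infty).$$

Hence $R=0$ and $\deg D=N-1$. By (15) again, $\xi$ has degree $N$. The maps $(E,\nu)\mapsto E$ and $\alpha\mapsto\wp(\alpha)$ both have degree two, so the covering also has degree $N$.

(c) Squaring the first formula in (a) gives

$$Q\,\dot\xi^{\,2}=-a^2(\xi-e_1)(\xi-e_2)(\xi-e_3).$$

Let $E_0\in\mathbb C$ be a zero or a pole of $\xi-e_k$, of order $m$. In either case, comparing orders on the two sides gives $m=2+2\operatorname{ord}_{E_0}a-\operatorname{ord}_{E_0}Q$. The constant factor $-1/N^2$ comes from (15). ∎

Part (c) is [T4, Proposition 4.3]. Under genericity hypotheses, Theorems 5.2 and 5.3 of [T4] write

$$D=HT^2,\qquad K=\Big(1-\frac1N\Big)\frac{\Theta}{HT}.$$

Here $H$, $T$ and $\Theta$ are the Heun, twisted Heun and theta-twisted Heun polynomials, denoted there by $H^{(0)}$, $Ht^{(0)}$ and $H\theta$. The polynomial $\Theta$ is computed there by a separate Gröbner basis elimination. Formula (16) needs no genericity hypothesis. It also makes that elimination unnecessary for $N>1$, since in this setting it gives

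$$\Big(1-\frac1N\Big)\,a\,\Theta=\dot H\,T+2H\,\dot T .$$

**Example.** For $(l_0,l_1,l_2,l_3)=(2,0,0,0)$, the tables of [T4] give

$$a=3E,\qquad c=E^2-\tfrac32g_2,\qquad D=E^2-3g_2,\qquad Q=D\prod_{k=1}^3(E-3e_k).$$

Then (16) yields

$$\kappa=\frac{2\nu}{3(E^2-3g_2)},\qquad \xi=-\frac{E^3-27g_3}{9(E^2-3g_2)}.$$

The second formula is Hermite's classical cubic substitution, which reduces a genus-two integral to an elliptic one.
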